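\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[1]{\langle #1,w\rangle}

\title{A Faster Deterministic Algorithm for Weighted Linear Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ weighted pairs of vectors in an $n$-dimensional space, choose pairs of minimum total weight whose union is a base. This is the weighted linear matroid parity problem, which contains both weighted non-bipartite matching and weighted linear matroid intersection. The best previous bound that is independent of the weights is $O(m^3n)$, due to Iwata and Kobayashi.

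We give a deterministic algorithm that uses $O(mn^3)$ field operations and runs in $O(mn^3\log m)$ time. Up to the logarithm, this matches the classical combinatorial bound for the unweighted problem. The algorithm keeps a single dependence matrix with $n$ rows and realizes blossoms by column operations on it. As an application, $p$ disjoint $\cS$-paths of minimum total length in a connected graph $(V,A)$ can be found in $O(p|A||V|^2\log|V|)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bF$ be a field, and let $E$ be a set of $2m$ \emph{elements}, each carrying a vector in $\bF^n$. We assume that these vectors span $\bF^n$. The set $E$ is partitioned into $m$ pairs, called \emph{lines}, and each line $\ell$ has a real weight $w_\ell$. A \emph{parity base} is a union of lines whose vectors form a base of $\bF^n$. The weighted linear matroid parity problem asks for a parity base of minimum weight.

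Lov\'asz~\cite{lov80} solved the unweighted problem in polynomial time. The algorithms of Gabow and Stallmann~\cite{gs} and of Orlin~\cite{orlin} take $O(mn^3)$ time without fast matrix multiplication. The weighted problem resisted for three more decades, until Iwata and Kobayashi~\cite{ik} and Pap~\cite{pap} found polynomial-time algorithms. The former uses $O(m^3n)$ arithmetic operations. To our knowledge this bound has not been improved, and it has remained open whether weights can be handled in about the time of the classical unweighted algorithms. The gap is a factor of $(m/n)^2$.

We close this gap up to a logarithmic factor. We charge unit time for an operation in $\bF$ and for an addition, halving or comparison of real numbers.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds a minimum-weight parity base, or reports that none exists, with $O(mn^3)$ field operations and in $O(mn^3\log m)$ time.
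\end{theorem}

Related to ours is the work of Iwata and Kinoshita~\cite{iki} on the unweighted $\cS$-path packing problem. They speed up an augmenting-path algorithm in two ways. First, they supply its dependence matrix by simple operations that follow the structure of the current solution, instead of by matrix inversion. Second, they start from a base that is only a few augmentations away from optimal.

Our weighted algorithm resembles theirs in the first respect, and our application to $\cS$-paths uses the second idea. The algorithm of~\cite{ik} adds two elements per blossom, so its matrix can have $\Theta(m)$ rows, and it searches that matrix again after every dual change. We keep the ordinary dependence matrix, which has $n$ rows, and never enlarge it or compute it afresh. A general matroid has no forest from which to read this matrix as in~\cite{iki}; here the blossoms supply the updates: a blossom is a record of column operations among its own elements. Each augmentation then costs $O(mn^2\log m)$ amortized time. Combining this with the starting base of~\cite{iki} gives the following result.

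Let $T$ be a set of terminals in a graph, partitioned into a family $\cS$ of blocks. An \emph{$\cS$-path} joins terminals of different blocks and has no terminal in its interior.

\begin{theorem}\label{thm:mader}
Given a connected graph $(V,A)$ with nonnegative edge lengths and an integer $p\ge1$, one can find $p$ vertex-disjoint $\cS$-paths of minimum total length, or report that no $p$ such paths exist, deterministically in $O(p|A||V|^2\log|V|)$ time.
\end{theorem}

Theorem~\ref{thm:main} gives no gain when $m=O(n)$. Over $\mathbb{Q}$ it counts arithmetic operations only; we do not bound the sizes of the matrix entries.

\subsection{Related work}

\paragraph{Weighted algorithms}
The randomized algorithms of Camerini, Galbiati and Maffioli~\cite{cgm} and of Cheung, Lau and Leung~\cite{cll} are pseudopolynomial in the weights. By the exterior-algebra argument of Lov\'asz~\cite{lov77}, one may first discard all but $\binom n2$ lines. On what remains, the bound of~\cite{ik} is $O(n^7)$ and ours is $O(n^5\log n)$.

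\paragraph{Unweighted algorithms}
With fast matrix multiplication, the Gabow--Stallmann algorithm takes $O(mn^\omega)$ time. Hamada and Iwata~\cite{hi} recently obtained $O(mn^2\log n)$ by using shortest augmenting paths, and Terao~\cite{terao} accelerated the graphic case. Neither result handles weights.

\paragraph{Primal-dual methods}
The alternating forest and the creation and expansion of blossoms come from Edmonds~\cite{edmonds}. Splitting weights over elements comes from Frank~\cite{frank}, and combining this with blossom variables for parity is due to~\cite{ik}. Our column operations descend from the transforms of~\cite{gs} and the buds and tips of~\cite{ik}. Ties are broken by the lexicographic method~\cite{dow}. Our proof of Theorem~\ref{thm:main} does not rely on any result of these papers.

\paragraph{Shortest disjoint $\cS$-paths}
Yamaguchi~\cite{yam} reduced this problem to weighted linear matroid parity, extending Schrijver's representation~\cite{sch}. The reduced instance has at least $|A|$ lines and rank $\Theta(|V|)$, so the bound of~\cite{ik} is at best $O(|A|^3|V|)$.

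\section{Relaxation by nodes}\label{sec:nodes}

Number the lines $1,\dots,m$ and add $\varepsilon_j$ to the weight of line $j$, where $0<\varepsilon_1\ll\dots\ll\varepsilon_m\ll1$ are symbolic. From now on $w$ denotes the perturbed weights. A parity base that is optimal for them is optimal for the input, and
\begin{equation}\label{eq:generic}
\ip{v}=\ip{v'}\quad\Longrightarrow\quad v=v'\qquad(v,v'\in\mathbb{R}^m).
\end{equation}
Section~\ref{sec:complexity} accounts for the cost of computing with these numbers. We abbreviate $X\sd\{y\}$ to $X\sd y$.

\paragraph{Potentials}
The algorithm keeps a vector $a(e)$ and a \emph{potential} $\pi(e)$ for each $e\in E$, and a base $I\subseteq E$ with respect to the vectors $a$. The \emph{dependence matrix} $K$ is defined by $a(y)=\sum_{x\in I}K(x,y)a(x)$ for $y\notin I$. We call $I$ and $E\setminus I$ the two \emph{sides}. A pair $\{x,y\}$ with $K(x,y)\ne0$ is an \emph{edge}, and we also write $K(y,x)$ for its entry. A set $I\sd Y$ is a base if and only if the submatrix $K[Y]$ is square and nonsingular.

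The \emph{level} of $x$ is $\lambda(x)=\pi(x)$ if $x\notin I$, and $\lambda(x)=-\pi(x)$ if $x\in I$. Thus $\pi(I\sd Y)=\pi(I)+\lambda(Y)$. We always keep $I$ \emph{minimum}, meaning that it minimizes $\pi$ over all bases. Equivalently, $\lambda(x)+\lambda(y)\ge0$ for every edge. Two elements whose levels sum to zero form a \emph{zero pair}, and an edge that is a zero pair is \emph{tight}. If $\lambda(Y)=0$, only perfect matchings of tight edges contribute to $\det K[Y]$.

\paragraph{Nodes}
The set $E$ is partitioned into \emph{nodes}. A node is a line or a \emph{blossom}, and a blossom is the union of one or more former nodes, its \emph{children}. Each node $u$ has a \emph{centre} $X_u\subseteq u$ of odd size. It is either \emph{exposed}, with $I\cap u=X_u$, or \emph{matched}, with $I\cap u=X_u\sd f$ for an element $f$ called its \emph{tip}. The elements of $u$ other than the tip are its \emph{options}. Either element of a matched line can be made the tip by changing the centre.

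Two operations act on a node $u$.
\begin{itemize}
\item A \emph{shift} by $\delta$ adds $\delta$ to the potentials in $X_u$ and subtracts $\delta$ from those in $u\setminus X_u$. It lowers the levels of the options by $\delta$ and raises that of the tip by $\delta$. For $S\subseteq u$, it changes $\pi(S)$ by
\begin{equation}\label{eq:shift}
\delta\,(|X_u|-|S\sd X_u|).
\end{equation}
\item A \emph{shear} replaces $a(y)$ by $a(y)-\gamma a(x)$, where $x\in X_u$, $y\in u\setminus X_u$ and $\pi(x)=\pi(y)$. It preserves the span of $\{a(e)\mid\pi(e)\le\theta\}$ for every $\theta$, and hence the minimum potential of a base.
\end{itemize}
On a line, both operations preserve the sum of the two potentials, which will be $w_\ell$, and the exterior product of the two vectors.

\paragraph{Blossoms}
A blossom $B$ remembers the vectors $a^B$ and potentials $\pi^B$ of its children. Statements about a child refer to these. It also stores the total amount $z_B\ge0$ by which it has been shifted, and a matrix $G_B$ that accumulates its shears:
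\begin{equation}\label{eq:gauge}
a^B(x)=a(x)\quad(x\in X_B),\qquad
a^B(y)=a(y)+\sum_{x\in X_B}G_B(x,y)\,a(x)\quad(y\in B\setminus X_B).
\end{equation}
A shear on $x,y$ is made when $\pi^B(y)-\pi^B(x)=2z_B$. This gives the first of the following properties. The second will be established when $B$ is created.
\begin{enumerate}[label=(B\arabic*)]
\item If $G_B(x,y)\ne0$, then $\pi^B(x)\le\pi^B(y)$.
\item There is a nonempty family of disjoint \emph{links} $\{x,x'\}$ with $x\in X_B$, $x'\in B\setminus X_B$, $\pi^B(x)=\pi^B(x')$ and $G_B(x,x')\ne0$. Each $y\in B$ has a \emph{route} $Y_y$, a disjoint union of $\{y\}$ and some links, such that $X_B\sd Y_y$ meets every child $u$ in a set of the form $X_u\sd y_u$.
\end{enumerate}

We associate a set $\Lambda(u,y)$ of lines with each $y\in u$. For a line $u$, it is $\{u\}$ if $X_u\sd y=u$, and empty otherwise. For a blossom $B$, it is the union of the sets $\Lambda(u,y_u)$ over the children, with $y_u$ as in (B2). Let $\chi(u,y)\in\{0,1\}^m$ be its incidence vector. Let $\kappa_u$ be the sum of $z_B(|X_B|-1)$ over all blossoms $B$ nested in $u$, including $u$ itself.

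For $S\subseteq E$, write $a(S)$ for the exterior product of its vectors. For a set $\Lambda$ of lines, write $\Omega(\Lambda)$ for the exterior product of their \emph{input} vectors. Signs will not matter.

\begin{lemma}\label{lem:node}
The following hold for every node $u$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The sets $\Lambda(u,y)$, $y\in u$, are distinct, and $\ip{\chi(u,y)}=\pi(X_u\sd y)-\kappa_u$.
\item For every set $\Lambda$ of lines in $u$, the product $\Omega(\Lambda)$ is a linear combination of products $a(S)$ with $S\subseteq u$ and $\pi(S)\le w(\Lambda)+\kappa_u$.
\item If $u$ is a blossom with $z_u>0$, then $a^u(X_u\sd Y_y)$ is a nonzero multiple of $a(X_u\sd y)$ plus a combination of products $a(S)$ with $\pi(S)<\pi(X_u\sd y)$.
\item If $z>0$ for all blossoms nested in $u$, then $\Omega(\Lambda(u,y))$ has an expansion of the same form.
\end{enumerate}
\end{lemma}

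\begin{proof}
The claims are immediate for lines. We use induction for a blossom $u=B$, and write $X=X_B$.

(a) The element $y$ is the only one in $Y_y$ that is not covered by a link inside $Y_y$. So the routes are distinct, and by induction so are the sets $\Lambda(B,y)$. The two ends of a link have equal potentials, so $\pi^B(X\sd Y_y)=\pi^B(X\sd y)$. Now sum the identity over the children and apply \eqref{eq:shift}.

(b) Multiply the expansions given by the children and substitute \eqref{eq:gauge}. By (B1), substitution does not increase $\pi^B$. Every set $S$ that occurs has even size, so $|S\sd X|\ge1$. Hence $\pi(S)\le\pi^B(S)+z_B(|X|-1)$ by \eqref{eq:shift}.

(c) Put $Y=Y_y$. Substituting \eqref{eq:gauge} gives terms $\pm\det G_B[Z]\cdot a(S)$ with $Z\subseteq Y$ and $S=X\sd(Y\setminus Z)$. By (B1), every nonzero term has $\pi^B(S)\le\pi^B(X\sd y)$. Suppose that $\pi(S)\ge\pi(X\sd y)$. Since $z_B>0$, equation \eqref{eq:shift} forces $Y\setminus Z=\{y'\}$ and $\pi(X\sd y')=\pi(X\sd y)$. Then $y'=y$ by (a) and \eqref{eq:generic}.

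It remains to show that $\det G_B[Y\setminus\{y\}]\ne0$. The rows and the columns of this matrix have the same total $\pi^B$. By (B1), only entries with $\pi^B(x)=\pi^B(x')$ contribute to the determinant. By (a) and \eqref{eq:generic}, $\pi^B$ is injective on $X$ and on $B\setminus X$. So the links form the only contributing perfect matching.

(d) By induction, $\Omega(\Lambda(B,y))$ is a nonzero multiple of $a^B(X\sd Y_y)$ plus terms of smaller $\pi^B$. Apply (c) to the first term, and the estimate from (b) to the others.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $B$ be a node that is a blossom with $z_B>0$. If $J$ is a minimum base with $J\cap B=X_B\sd y$, then $(J\setminus B)\cup(X_B\sd Y_y)$ is a base after the vectors on $B$ are replaced by $a^B$.
\end{lemma}

\begin{proof}
Multiply the expansion of Lemma~\ref{lem:node}(c) by $a(J\setminus B)$. The terms of smaller potential vanish because $J$ is minimum.
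\end{proof}

\begin{proposition}\label{prop:cert}
Let $\kappa$ be the sum of $\kappa_u$ over all nodes. Every parity base has weight at least $\pi(I)-\kappa$. If every node $u$ is matched, with tip $f_u$, and all blossoms have $z>0$, then $\bigcup_u\Lambda(u,f_u)$ is a parity base of exactly this weight.
\end{proposition}

\begin{proof}
If $\Lambda$ is a parity base, then $\Omega(\Lambda)\ne0$. By Lemma~\ref{lem:node}(b), some base has potential at most $w(\Lambda)+\kappa$, which proves the bound. For the second claim, multiply the expansions of Lemma~\ref{lem:node}(d). Since $I$ is minimum, only a nonzero multiple of $a(I)$ survives. The weight is given by Lemma~\ref{lem:node}(a).
\end{proof}

\section{Revisiting the alternating forest}\label{sec:forest}

As in Edmonds' algorithm, we grow a forest on the nodes, rooted at all exposed nodes. A non-root node $v$ of the forest has a \emph{parent element} $b(v)$, which lies in its parent node, and an \emph{entry} $c(v)\in v$. The \emph{tree pair} $\{b(v),c(v)\}$ is a zero pair.

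A node of the forest is \emph{outer} if it is a root or its entry is its tip, and \emph{inner} otherwise. We choose the tips of lines so that no line is inner. The options of outer nodes and the tips of inner nodes are \emph{falling}. The remaining elements of the forest are \emph{rising}. Parent elements are always falling, and entries are rising.

A zero pair of falling elements in different nodes is \emph{external}, and it is a \emph{bridge} if it is also an edge. Let $P(v)$ be the union of the tree pairs on the path from the root to $v$.

The algorithm has a clock $\tau$. Advancing it by $\delta$ shifts the outer nodes by $\delta$ and the inner nodes by $-\delta$. We maintain two invariants.
\begin{enumerate}[label=(F\arabic*)]
\item $I\sd P(v)$ is a base for every node $v$ of the forest.
\item Each exposed node $u$ has a vector $h_u$, supported on its lines, with one entry $1/2$ and all other entries in $\{0,1\}$, such that $\lambda(y)=\ip{\chi(u,y)-h_u}-\tau$ for all $y\in u$.
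\end{enumerate}

For a falling element $x$ of a node $v$, define $D(x)=\chi(v,x)-h_v$ if $v$ is a root. Otherwise define
\[
D(x)=D(b(v))+\chi(v,g)-\chi(v,f),
\]
where $\{x,c(v)\}$ consists of the tip $f$ and an option $g$. Lemma~\ref{lem:node}(a) gives $\lambda(f)+\lambda(g)=\ip{\chi(v,g)-\chi(v,f)}$, and therefore
\begin{equation}\label{eq:level}
\lambda(x)=\ip{D(x)}-\tau .
\end{equation}
The vector $D(x)$ vanishes outside the nodes on the root path of $v$. Its restriction to $v$ is nonzero and determines $x$. This restriction has an entry $\pm1/2$ if $v$ is a root, and has entries in $\{0,\pm1\}$ otherwise.

The perturbation now rules out the simultaneous events that would complicate the algorithm. The next lemma does not use (F1).

\begin{lemma}\label{lem:ties}
\begin{enumerate}[label={\rm(\alph*)}]
\item Distinct falling elements have distinct levels.
\item There is at most one external pair.
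\item If an outer blossom $B$ has $z_B=0$, then any external pair consists of $b(B)$ and an element of $B$. In particular, there is none if $B$ is a root.
\item At most one inner blossom has $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:generic} and \eqref{eq:level}, equalities between levels are equalities between vectors.

(a) Suppose that $D(x)=D(x')$, and restrict to a leaf $v$ of the union of the two root paths. One side is nonzero, so both elements lie in $v$, and they coincide.

(b) Two external pairs have the same sum of $D$-vectors, since both sums evaluate to $2\tau$. Restrict to a leaf $v$ of the union of the four root paths. Each pair has at most one element in $v$, so the pairs share an element of $v$. Cancel it and apply (a).

For (c) and (d), let $B$ be a blossom of the forest with $z_B=0$, and take a link $\{x,x'\}$. Put $q(y)=\pi(X_B\sd y)-\pi(X_B)$ and $\chi_y=\chi(B,y)$. Then $q(x)+q(x')=0$, and $q(y)-\ip{\chi_y}$ does not depend on $y$. Moreover, $q$ equals $\lambda$ on the options and $-\lambda$ on the tip. If $B$ is not a root, then $\lambda(c(B))=-\lambda(b(B))$ yields
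\begin{equation}\label{eq:time}
2\tau=\ip{2D(b(B))+\xi},\qquad \xi=\pm\bigl(\chi_x+\chi_{x'}-2\chi_{c(B)}\bigr),
\end{equation}
with the sign $+$ for outer $B$ and $-$ for inner $B$. The vector $\xi$ is supported on $B$, and it has an odd entry because $\chi_x\ne\chi_{x'}$. If $B$ is a root, then (F2) gives $2\tau=\ip{\xi}$ for an integer vector $\xi$ supported on $B$.

(c) Let $\{y,y'\}$ be external, named so that the node $v$ of $y'$ is not an ancestor of the node of $y$. On $v$, the sum $D(y)+D(y')$ equals $D(y')$. The vector representing $2\tau$ is integral, so $v$ is not a root, and $D(y')$ has an odd entry on $v$. Among non-root nodes, the vector representing $2\tau$ can have odd entries only on $B$. Hence $v=B$. Outside $B$ we have $D(y')=D(b(B))$, so \eqref{eq:time} gives $D(y)=D(b(B))$. Thus $y=b(B)$.

(d) For two such blossoms $B$ and $B'$, the vector in \eqref{eq:time} for $B$ has an odd entry on $B$, whereas the vector for $B'$ is even there.
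\end{proof}

\begin{lemma}\label{lem:det}
If $P(v)$ contains no bridge, then $\det K[P(v)]$ is, up to sign, the product of the entries of its tree pairs. If it contains a bridge $\{b(v_1),b(v_2)\}$, the same holds with the factors of $v_1$ and $v_2$ replaced by the $2\times2$ minor on their two tree pairs.
\end{lemma}

\begin{proof}
We have $\lambda(P(v))=0$, so only perfect matchings of tight edges count. The set $P(v)$ has at most one falling element in each node. By Lemma~\ref{lem:ties}(a), the only rising element of $P(v)$ that forms a zero pair with $b(v')$ is $c(v')$. By Lemma~\ref{lem:ties}(b), there is at most one bridge. So a matching either consists of the tree pairs, or uses the bridge, the pair $\{c(v_1),c(v_2)\}$, and all other tree pairs.
\end{proof}

In particular, (F1) has two consequences. If there is no bridge, all tree pairs are edges. If an end of the bridge lies in $v$, all tree pairs in $P(v)$ are edges.

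\section{Our algorithm}\label{sec:algo}

Algorithm~\ref{alg:main} is the main routine. We call one pass of its outer loop a \emph{stage}. Initially, the exposed nodes are the lines with exactly one element in $I$, and (F2) holds with $h_u$ equal to half the unit vector of $u$.

\begin{algorithm}[tb]
\caption{The main algorithm for weighted linear matroid parity.}\label{alg:main}
\begin{algorithmic}[1]
\State Make every line $\ell$ a node, and set $\pi(e)\gets w_\ell/2$ for $e\in\ell$ and $\tau\gets0$.
\State Find a minimum base $I$ greedily, and compute $K$.
\While{there is an exposed node}
\State Let the forest consist of the exposed nodes.
\Repeat{} the first applicable rule:
\State (R1) An inner blossom has $z=0$: \textsc{Expand} it.
\State (R2) A tight edge joins two options of an outer node: shear.
\State (R3) A bridge joins $b(v)$ to an option of an outer node $v$: shear.
\State (R4) A bridge lies within one tree: \textsc{Shrink}.
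\State (R5) A bridge joins two trees: \textsc{Augment}.
\State (R6) A tight edge joins a falling element to a node outside the forest: \textsc{Grow}.
\State (R7) Advance the clock, or report that there is no parity base.
\Until{(R5) has been applied}
\EndWhile
\State \Return $\bigcup_u\Lambda(u,f_u)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg:main} keeps $I$ minimum and maintains {\rm(B1)}, {\rm(F1)} and {\rm(F2)}. Each blossom satisfies {\rm(B2)} before the clock moves past its creation. The answer of the algorithm is correct.
\end{proposition}

We prove this rule by rule. Termination follows from Section~\ref{sec:complexity}.

First note when $z=0$ can occur. A new blossom is outer and has $z=0$. By Lemma~\ref{lem:ties}(c), neither (R4) nor (R5) can apply until the clock advances, which makes $z$ positive. An inner blossom is expanded as soon as $z$ reaches zero. Consequently:
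\begin{itemize}
\item all blossoms have $z>0$ whenever (R4) or (R5) is applied;
\item every blossom that is a child has $z>0$;
\item (R1) is applied only directly after (R7), and then only once, by Lemma~\ref{lem:ties}(d).
\end{itemize}

\subsection{Shearing and growing}

In (R2), let $x\in I$ and $y\notin I$ be the two options. Then $x$ is in the centre, $y$ is not, and $\pi(x)=\pi(y)$. The shear with $\gamma=K(x,y)$ sets this entry to zero and changes no other entry. No set $P(v)$ contains two options of one node, so (F1) is preserved.

In (R3), let $b=b(v)$, let $t$ be the tip of $v$, and let $\{b,g\}$ be the bridge. By Lemma~\ref{lem:det}, $K(b,t)\ne0$. The elements $t$ and $g$ lie on the same side and have the same potential, and exactly one of them is in the centre. Put $\gamma=K(b,g)/K(b,t)$. If $t,g\notin I$, subtract $\gamma a(t)$ from $a(g)$. If $t,g\in I$, add $\gamma a(g)$ to $a(t)$. Either operation is a shear. It subtracts $\gamma$ times the column or row of $t$ from that of $g$, and so removes the bridge. Every $P(v')$ that contains $g$ also contains $t$, so (F1) is preserved.

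In (R6), \textsc{Grow} attaches the node to the forest, with the tight edge as its tree pair. There is no bridge at this point, so Lemma~\ref{lem:det} gives (F1).

\subsection{Creating a blossom}

In (R4), the bridge and the root paths of its ends close a cycle, all of whose pairs are tight edges. Let $u_0$ be the lowest common node of the two paths. Each path leaves $u_0$, or ends in it, at a falling element. There are two cases.
\begin{enumerate}[label=(\Alph*)]
\item These are distinct elements $\alpha_0,\beta_0$. Then $u_0$ is outer. The cycle visits $u_0,u_1,\dots,u_r$ along the edges $\beta_0\alpha_1,\beta_1\alpha_2,\dots,\beta_r\alpha_0$, where $\alpha_i,\beta_i\in u_i$. The new blossom $B$ has the children $u_0,\dots,u_r$. It inherits the tip $t$ and the tree pair of $u_0$, or is a root if $u_0$ is. These edges are its links.
\item Both are the same element $b$. The cycle has the edges $b\alpha_1,\beta_1\alpha_2,\dots,\beta_rb$, where $\alpha_i,\beta_i\in u_i$. We orient it so that $\{b,\alpha_1\}$ is a tree pair, with $u_1$ meeting $I$ if possible. The new blossom $B$ has the children $u_1,\dots,u_r$, the tip $t=\alpha_1$, and the tree pair $\{b,t\}$. Its links are $\beta_1\alpha_2,\dots,\beta_{r-1}\alpha_r$ and $\beta_rt$. Here $r=1$ is possible if $u_1$ is inner.
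\end{enumerate}
\textsc{Shrink} sets $X_B=(I\cap B)\sd t$, or $X_B=I\cap B$ for a root, and sets $z_B=0$ and $G_B=0$. The other nodes keep their tree pairs. Each link has one end in $X_B$ and equal potentials at its two ends.

We next define the routes. Let $Y_y=\{y\}$ for $y\in u_0$ in case (A), and for $y=t$ in case (B). Any other $y$ lies in some $u_i$ with $i\ge1$, and one of $\alpha_i,\beta_i$ is the tip of $u_i$. Walk along the cycle from $u_0$ or $b$ to $u_i$. Choose the direction that arrives at the tip of $u_i$ if $y$ is an option of $u_i$, and the other direction if $y$ is that tip. Let $W$ consist of $y$ and the cycle elements of $B$ met up to and including the arrival. Put $Y_y=W$ in case (A), and $Y_y=W\sd t$ in case (B).

Then $Y_y$ consists of $y$ and links. The set $W$ meets each $u_j$ with $j\ge1$ either not at all or in its tip and one option. In case (A) it also contains exactly one option of $u_0$. So $X_B\sd Y_y$ has the form required in (B2).

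The entries of $G_B$ on the links are supplied by the next applications of (R2) and (R3). Every link that avoids $t$ is a tight edge between options of $B$, and (R2) transfers its entry to $G_B$. In case (B), $\{b,\beta_r\}$ is a bridge, and (R3) gives the link $\beta_rt$ a nonzero entry. That shear changes only the row or column of $\beta_r$, so it affects no other link. Shears made later have $z_B>0$, so they do not touch the positions of the links. Hence (B2) holds from then on. Until then we use only Lemma~\ref{lem:node}(a), which does not depend on $G_B$.

For (F1), note that every new set $P(v)$ is a union of old tree pairs. It contains the bridge only if $b$ is an end of the bridge and $v$ lies below the other end. In that case the $2\times2$ minor of Lemma~\ref{lem:det} is the same as before. So each factor of the new determinant is a factor of an old one, and is nonzero. If $B$ is a root, (F2) holds with $h_B=h_{u_0}+\sum_{i\ge1}\chi(u_i,f_i)$, where $f_i$ is the tip of $u_i$.

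\subsection{Expanding a blossom}

In (R1), let $B$ have tip $f$, entry $y$ and parent element $b$. \textsc{Expand} replaces $B$ by its children, restores the vectors $a^B$, and replaces $I$ by
\[
I'=(I\setminus B)\cup(X_B\sd Y_f).
\]
All children are then matched.

\begin{lemma}\label{lem:expand}
The set $I'$ is a minimum base. The node $B$ can be replaced in the forest by a path of some of its children so that {\rm(F1)} holds. The last node of this path has a falling element $e$, with the side and level of $f$, which takes over the role of $f$ as a parent element.
\end{lemma}

\begin{proof}
Introduce a temporary element $c$ of level $-\lambda(f)$ whose only edge is $\{f,c\}$. If $f\in I$, let $a(c)=a(f)$. Otherwise add a new coordinate, let $a(c)$ be its unit vector, put $c$ into $I$, and add $a(c)$ to $a(f)$. In the latter case $a^B$ is still defined by \eqref{eq:gauge}.

Consider the midpoint of the last advance of the clock. There $z_B>0$, the matrix and the forest are as they are now, and there is no bridge. So $I\sd Y$ is a minimum base at that time for each of the following sets $Y$:
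\[
\emptyset,\qquad\text{a tree pair disjoint from }B,\qquad P(v)\ \ (v\ne B),\qquad\{b,y,f,c\},\qquad P(B)\cup\{f,c\}.
\]
Each of these bases meets $B$ in $X_B\sd f$ or $X_B\sd y$. Put $Z=Y_f\sd Y_y$. By Lemma~\ref{lem:lift}, $I'\sd Y'$ is a base for the restored vectors, where $Y'$ is obtained from $Y$ by replacing $\{y,f\}$, if present, with $Z$.

At the present time $\pi^B=\pi$ on $B$, so all these bases have potential $\pi(I)$. By (B1), restoring the vectors does not change the minimum potential of a base. Hence they are all minimum, and in particular so is $I'$.

It follows that $Z\cup\{b,c\}$ has a perfect matching of tight edges. The set $Z$ is nonempty, and it meets each child either not at all or in its tip and one option. Together with these pairs, the matching forms a path from $b$ to $c$ and possibly some cycles. The levels on a cycle would sum to zero. But this sum is $\ip{v}$ for a nonzero vector $v$, by Lemma~\ref{lem:node}(a). So there is no cycle, and the path covers $Z$.

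Insert the children on this path into the forest, using the matching edges as tree pairs. Let $e$ be the element matched to $c$. It has the side and level of $f$. For each old node $v\ne B$, the new set $P(v)$ is one of the sets $Y'$, so (F1) holds for $v$.

Finally, consider the whole path from the root to $c$, whose elements form the set $Y'$ for $Y=P(B)\cup\{f,c\}$. Its determinant is nonzero, and all its tree pairs are edges. The proof of Lemma~\ref{lem:det} applies to this path. It shows that every initial segment has nonzero determinant as well, which is (F1) for the new nodes. The element $c$ is now discarded.
\end{proof}

\subsection{Augmenting and advancing the clock}

In (R5), let the bridge $\{x,x'\}$ have its ends in $v$ and $v'$, and put $Y=P(v)\cup P(v')\cup\{x,x'\}$. The tree pairs in $Y$ are edges. By Lemma~\ref{lem:ties}(a) and (b), they and the bridge form the only perfect matching of tight edges on $Y$. Since $\lambda(Y)=0$, the set $I\sd Y$ is a minimum base. \textsc{Augment} moves to this base. The two roots become matched, and all matched nodes stay matched.

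In (R7), the sum of levels on an edge decreases only if one end is falling and the other is not rising. No such edge is tight, since (R2)--(R6) do not apply. We advance the clock until such an edge becomes tight or an inner blossom reaches $z=0$. This keeps $I$ minimum and preserves the forest and (F2).

By \eqref{eq:shift}, the bound $\pi(I)-\kappa$ grows at a rate equal to the number of exposed nodes. If the clock can advance forever, Proposition~\ref{prop:cert} shows that there is no parity base. If no exposed node remains, all blossoms have $z>0$, and the same proposition shows that the output is optimal. This proves Proposition~\ref{prop:correct}.

\section{Complexity}\label{sec:complexity}

Let $s\le n$ be the number of lines exposed initially. There are at most $s$ stages. The initial base and matrix take $O(mn^2)$ field operations after the lines are sorted.

A \emph{thin} node is a line disjoint from $I$. Call a blossom \emph{light} if, at its creation, its children are one thin line and one outer node whose tip or root status it inherits. The latter child is its \emph{core}, and it has the same centre as the blossom. All other blossoms are \emph{heavy}.

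\begin{lemma}\label{lem:heavy}
Each stage creates at most $m$ light blossoms. The heavy blossoms it creates have $O(n)$ children in total.
\end{lemma}

\begin{proof}
An element of an outer node stays in an outer node, and on its side, until the stage ends. Each light blossom absorbs a thin line, which proves the first claim.

A blossom with at least two links has a centre of size at least three. A blossom with one link has a centre as large as that of its only child, which is a blossom. Hence every node that is not thin meets $I$. Two thin nodes are never joined by an edge. So every new blossom has a non-thin child, and it suffices to count non-thin children.

At most $n$ non-thin nodes enter the forest as outer nodes, and at most $n$ inner nodes are absorbed into blossoms. Therefore the blossoms with an inner child, or with two or more non-thin children, have $O(n)$ non-thin children in total.

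Any other blossom has exactly one non-thin child $u$, and $u$ is outer. If the blossom inherits the tip or root status of $u$, it is light. Otherwise we are in case (B), and by our choice of orientation the parent of $u$ is thin. So the tip of $u$ lies in $I$, and it is an option of an outer node from then on. This happens at most $n$ times.
\end{proof}

We store light blossoms economically. A shear of a light blossom whose two elements lie in the core is recorded as a shear of the core, recursively. This respects \eqref{eq:gauge}, because the centres agree. It also respects (B1) and (B2), because a core that is a blossom has $z>0$. Thus a light blossom needs only two columns of $G_B$, and it takes over all other data of its core, including its name.

\begin{lemma}\label{lem:struct}
Over the whole run there are $O(sm)$ calls of \textsc{Grow}, \textsc{Shrink} and \textsc{Expand}. Together with \textsc{Augment}, they take $O(smn^2)$ field and pointer operations. Expansions move an element to the other side $O(sn)$ times in total.
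\end{lemma}

\begin{proof}
Each blossom is expanded at most once, so Lemma~\ref{lem:heavy} bounds both the expansions and the children they release by $O(sm)$. A node enters the forest at most once per stage, so the same bound holds for \textsc{Grow}.

Every tree pair meets $I$, so root paths have length $O(n)$. Hence \textsc{Shrink} costs $O(n)$ for a light blossom and $O(mn)$ for a heavy one. \textsc{Augment} performs $O(n)$ pivots of cost $O(mn)$ each.

Consider the expansion of a light blossom whose tip $f$ lies in the core. Here $Y_f=\{f\}$ and $I'=I$. Only the two columns of the thin line have to be restored. This takes $O(n)$ operations, since all elements of $X_B$ except possibly $f$ belong to $I$. If $f\in I$, the temporary element of Lemma~\ref{lem:expand} keeps $\{f,c\}$ as its only edge, so $e=f$. If $f\notin I$, then $f$ is the parent element of at most $n$ nodes. So repairing the forest also costs $O(n)$.

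In any other expansion, say with $r$ children, we write the vectors $a^B$ in the old coordinates with $O(mn)$ operations. All but $O(r)$ vectors of the new base belong to the old base, so $O(r)$ elimination steps produce the new matrix. The matching in Lemma~\ref{lem:expand} has $O(r)$ edges, and it is found within the same bound.

For heavy blossoms, the numbers $r$ sum to $O(sn)$. For a light blossom whose tip lies outside the core, $r=2$, and its line moves into $I$ for the rest of the stage. This happens at most $n/2$ times per stage.
\end{proof}

It remains to find the tight edges. We \emph{inspect} every pair on opposite sides whose sum of levels is decreasing, at the time that sum is zero, whether or not its entry vanishes. The schedule of inspections therefore does not depend on the entries of $K$.

\begin{lemma}\label{lem:schedule}
The algorithm can be run with $O(smn)$ inspections and $O(smn\log m)$ operations on weights and search trees.
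\end{lemma}

\begin{proof}
For each node $u$, store the numbers $\ip{\chi(u,y)}$ and one offset. By Lemma~\ref{lem:node}(a), these and the clock give any level in $O(1)$ operations. Keep the options of $u$ outside $I$ in a search tree ordered by level. Creating a light blossom, or expanding one whose tip is in the core, changes two entries. The remaining $O(sn)$ creations and expansions rebuild these data in $O(m\log m)$ operations each. A further search tree holds all falling elements outside $I$, whose order does not change with time.

We maintain two kinds of candidate pairs.
\begin{itemize}
\item For each non-rising $x\in I$, its next partner among the falling elements outside $I$.
\item For each falling $x\in I$ and each node $u$ outside the forest, its next partner in $u\setminus I$.
\end{itemize}
The next partner is the lowest one for which the sum of levels is nonnegative and the pair is still to be inspected. A heap contains the times at which these sums reach zero, and the times at which inner blossoms reach $z=0$. After an inspection, the candidate moves on in $O(\log m)$ operations.

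After each \textsc{Grow}, \textsc{Shrink} or \textsc{Expand}, we recompute the candidates of the first kind in $O(n\log m)$ operations. Those of the second kind cost $O(n\log m)$ for each node that joins or leaves the set of nodes outside the forest, and $O(m\log m)$ for each element of $I$ that starts or stops falling.

Within a stage, a falling element keeps falling, except that a tip $f$ may be replaced by the element $e$ of Lemma~\ref{lem:expand}. Call such a succession of elements a \emph{track}. A stage has at most $n$ tracks in $I$ and at most $2m$ outside $I$. By the proof of Lemma~\ref{lem:struct}, tracks in $I$ change their element $O(sn)$ times in total. So $O(smn)$ candidates are computed in the updates and at the beginnings of the stages. Each causes $O(1)$ immediate inspections, since the levels within each search tree are distinct.

Every other inspection occurs when a sum reaches zero from above. For a track and an element on the opposite side, the sum never increases as long as that element stays on its side. There are $O(mn)$ such pairs per stage, plus $O(m)$ for each change of side. By Lemma~\ref{lem:struct}, the total is $O(smn)$.

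The pairs inspected at the current time are kept in lists, according to the rule they would trigger. By Lemma~\ref{lem:ties}(b) and (c), each of (R3) and (R4) is applied at most once at a given time of a stage. We reread the lists after these two rules, which changes the cost by a constant factor.
\end{proof}

\begin{lemma}\label{lem:shear}
The shears take $O(smn^2)$ field operations in total.
\end{lemma}

\begin{proof}
There are $O(smn)$ shears, by Lemma~\ref{lem:schedule}. Rule (R2) costs $O(1)$, and (R3) costs $O(n)$ if $t,g\notin I$. If $t,g\in I$, it costs $O(m)$. In that case $\lambda(g)=\lambda(t)$, where $g$ is an option and $t$ is the tip of the same outer node. Afterwards $g$ keeps falling, and $t$ rises for as long as it is a tip. So each such pair occurs at most once per stage, and there are at most $n^2$ of them.
\end{proof}

\begin{lemma}\label{lem:numbers}
Each operation on perturbed weights takes $O(n)$ time.
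\end{lemma}

\begin{proof}
Every number used has the form $\ip{v}$. We store its real part and the sorted list of nonzero entries of $v$. It suffices to show that there are $O(n)$ such entries, each a bounded multiple of $1/4$. Call such a number \emph{short}.

The set $\Lambda(u,y)$ has at most $(|X_u|+1)/2$ lines, and the sizes of the centres on a root path sum to $O(n)$. Together with the formula for $h_B$, this shows that $\ip{\chi(u,y)}$ and $\ip{D(x)}$ are short. The time at which two falling elements form a zero pair is short by \eqref{eq:level}, and the time of an expansion is short by \eqref{eq:time}.

The levels of a node outside the forest were fixed at time zero, at an augmentation, or at an expansion. At the latter two moments, each of them was a signed sum of $O(1)$ of the numbers just listed. So these levels are short, and so are the times at which they meet a falling element. Every other stored number is a signed sum of $O(1)$ of these quantities, or, in the case of $z_B$, is determined by a link as half such a sum in which the clock occurs twice.
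\end{proof}

\begin{proposition}\label{prop:time}
If $s$ lines are exposed initially, Algorithm~\ref{alg:main} uses $O((s+1)mn^2)$ field operations and runs in $O((s+1)mn^2\log m)$ time.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:struct}--\ref{lem:numbers}. The output is read off by following one route in each blossom.
\end{proof}

Since $s\le n$, Propositions~\ref{prop:correct} and~\ref{prop:time} prove Theorem~\ref{thm:main}.

\section{Reduction of shortest disjoint $\cS$-paths}\label{sec:mader}

We use Schrijver's representation in the form of~\cite[Section~2]{iki}. Let $k=|T|\ge2p$, and work over a prime field of order greater than $k$. Give each block its own label $\theta\in\bF$. The space $W$ has a basis consisting of a \emph{singleton} $\mathbf t$ for each terminal $t$ and two vectors $\mathbf v^\circ,\mathbf v^\bullet$ for each non-terminal $v$. Put $\mathbf t^\circ=\mathbf t$ and $\mathbf t^\bullet=\theta(t)\mathbf t$. A graph edge $uv$ gives the line $\{\mathbf u^\circ-\mathbf v^\circ,\ \mathbf u^\bullet-\mathbf v^\bullet\}$.

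\begin{lemma}[{\cite[Lemmas 3 and 4]{iki}}]\label{lem:iki}
In a connected graph, the lines of an edge set $F$ together with the singletons of a set $T'\subseteq T$ form a base of $W$ if and only if $(V,F)$ is a forest in which every component contains either exactly one terminal, which lies in $T'$, or exactly two terminals, which lie in different blocks and outside $T'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mader}]
Choose Vandermonde vectors $\nu_t\in\bF^{k-2p}$, $t\in T$, any $k-2p$ of which are independent. In $W\oplus\bF^{k-2p}$, take the following lines, numbered in this order:
\begin{enumerate}[label=(\roman*)]
\item $\{\mathbf v^\circ,\mathbf v^\bullet\}$, of weight zero, for each non-terminal $v$;
\item $\{\mathbf t,\nu_t\}$, of weight zero, for each terminal $t$;
\item the line of each graph edge, with its length as weight.
\end{enumerate}
Absorbing unused vertices by zero-weight lines follows Yamaguchi~\cite{yam}. The lines (i) are those of the edges to a new terminal, which forms its own block and is adjacent to all vertices, after its singleton has been contracted. So Lemma~\ref{lem:iki} applies to the enlarged graph, with that singleton chosen.

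A parity base contains exactly $k-2p$ lines of type (ii). The other $2p$ terminals then lie in $p$ disjoint trees of the original graph, each of which contains an $\cS$-path. The total length of these paths is at most the weight of the base. Conversely, $p$ disjoint $\cS$-paths give a parity base whose weight is their total length: add the line (i) or (ii) of each unused vertex. Thus the two problems have the same optimum.

The greedy algorithm selects all lines (i), all singletons, and $k-2p$ of the vectors $\nu_t$. This is the all-singletons starting base of~\cite{iki}, and it leaves exactly $s=2p$ lines exposed. The instance has $|A|+|V|=O(|A|)$ lines and rank at most $2|V|$, so Proposition~\ref{prop:time} gives the stated bound.
\end{proof}

\end{document}
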